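\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\wt{\mathrm{wt}}

\title{Complex Orthogonal Designs with Rate $\Omega(1/\log n)$\\ and Subexponential Decoding Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A complex orthogonal design with parameter $[p,n,k]$ sends $k$ symbols from $n$ antennas in $p$ time slots. Its rate is $R=k/p$ and its decoding delay is $p$. The known designs have delay $2^{\Omega(Rn)}$, so the exponent of the delay falls only in proportion to the rate.

We show that the exponent can fall exponentially in $1/R$. For all $n\ge16$ and $R\le 1/8$, we construct in explicit form a design of rate at least $R$ with
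\[
\log_2 p\le 3\max\{2^{-0.047/R}\,n,\ n^{0.906}\}.
\]
Thus rate $1/(2\log_2 n)$ is enough for delay $2^{O(n^{0.906})}$, where earlier constructions need $2^{\Omega(n/\log n)}$. Up to a common scale factor, every entry is $\pm z_i$ or $\pm z_i^*$. We also prove a converse for a class of designs, called signature type, which contains the new designs and the classical ones of Hurwitz--Radon and exterior algebra form. In this class the best delay exponent at small fixed rate $R$ is $2^{-\Theta(1/R)}$.
\end{abstract}

\section{Introduction}

Orthogonal designs give space-time block codes with full diversity whose symbols can be decoded one at a time by maximum likelihood. The first example is the code of Alamouti \cite{Ala98}, and the general theory is due to Tarokh, Jafarkhani and Calderbank \cite{TJC99}.

A complex orthogonal design (COD) with parameter $[p,n,k]$ is a $p\times n$ matrix $\mathcal O_z$ with entries $0,\pm z_i,\pm z_i^*$, $1\le i\le k$, satisfying $\mathcal O_z^H\mathcal O_z=\sum_i|z_i|^2 I_n$. In a scaled COD the entries may carry a constant factor. In a generalized COD (GCOD) they may be arbitrary linear combinations of the variables and their conjugates. All three kinds have the same diversity and decoding properties. One wants the rate $k/p$ to be large and the delay $p$ to be small. The problem of finding the least delay $A(R,n)$ at rate at least $R$ was raised in \cite{TJC99}.

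Most work on this problem concerns high rates. For $n=2m$ or $2m-1$, Liang \cite{Lia03} showed that the largest rate of a COD is $\frac{m+1}{2m}$. Adams et al.\ \cite{AKP07,AKM10} showed that the least delay at this rate is $\binom{2m}{m-1}$, or twice that when $n\equiv2\pmod4$. At rate $1/2$ there are designs with delay $2^{n/2+O(1)}$ \cite{TJC99,ADK11,DR11,MO12}, and for balanced CODs the least delay is known \cite{ADK11,LLK13}.

Since these delays are exponential, it is natural to ask how much can be saved by giving up rate. Li and Kan \cite{LK11} answered this for first type CODs. Their designs have parameters $[\binom n{w-1}+\binom n{w+1},n,\binom nw]$, which at a small fixed rate $R$ means delay $2^{\Theta(Rn\log(1/R))}$. One can also divide the antennas into $1/(2R)$ groups and let the groups take turns, each using a design of rate $1/2$. This is time sharing, and it gives delay $2^{Rn+O(\log(1/R))}$. To our knowledge, every published construction has $\log p=\Omega(Rn)$.

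In this paper, we construct scaled CODs in which the factor $R$ in this exponent is replaced by $2^{-\Omega(1/R)}$. The gain continues down to rate $1/(2\log_2n)$, where the delay is $2^{O(n^{0.906})}$ for all $n$, and $2^{O(n^{0.812})}$ for infinitely many $n$. To reach such a delay by time sharing, one must lose a power of $n$ in the rate.

There are two standard ways to make two antennas orthogonal. They can use anticommuting matrices, as in the Hurwitz--Radon construction, or they can repeat their signals with orthogonal sign sequences, which we call signatures. Each pair of antennas needs only one of the two. Real signatures and anticommutation over $\mathbb F_2$ can share the pairs far more efficiently than any division into groups allows.

The idea of tensoring products of Clifford generators with vectors, whose orthogonality takes care of the commuting pairs, is due to Hrube\v s \cite{Hru24}. He used it to obtain subquadratic sum-of-squares formulas over $\mathbb C$, and his bound has since been improved, see \cite{Gas26}. Those formulas rest on indefinite bilinear forms and do not give orthogonal designs, which need a positive definite one. We apply the idea to the set system of Frankl and Wilson \cite{FW81}. That such systems have both a short Euclidean representation and a matrix of small rank modulo a prime was exploited earlier for Borsuk's problem \cite{KK93} and for entanglement-assisted capacity \cite{BBG13}. What is new here is the resulting tradeoff between rate and delay, together with its converse.

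The converse is proved for designs of signature type, defined in Section~3. It shows that in this class both the form $2^{-\Theta(1/R)}$ of the exponent and the threshold rate $\Theta(1/\log n)$ are optimal. We do not prove a matching lower bound for all GCODs, so $A(R,n)$ itself remains undetermined.

Section 2 fixes notation. Section 3 contains the definitions and the known results that we use. Section 4 gives the constructions, and Section 5 the lower bounds. Section 6 collects the consequences.

\section{Notations}

We write $[t]=\{1,\dots,t\}$. Vectors are columns, and $x(s)$ is the $s$th coordinate of $x$. For a matrix $X$, its transpose, entrywise conjugate and conjugate transpose are $X^T$, $X^*$ and $X^H$. The Kronecker product is $\otimes$. All logarithms have base $2$.

Addition in $\mathbb F_2^M$ is written $\oplus$, the standard basis is $e_1,\dots,e_M$, and $\wt(\alpha)$ is the number of ones in $\alpha$. We use the bilinear form
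\[
\theta(\beta,\alpha)=\sum_{1\le t<s\le M}\beta(s)\alpha(t)\in\mathbb F_2 .
\]
It satisfies
\begin{equation}\label{eq:theta}
\theta(\beta,\beta)\equiv\binom{\wt(\beta)}2\pmod 2 .
\end{equation}

\section{Definitions and Some Known Results}

\begin{definition}
A GCOD with parameter $[p,n,k]$ is a $p\times n$ matrix $\mathcal O_z$ whose entries are complex linear combinations of $z_1,z_1^*,\dots,z_k,z_k^*$, such that
\[
\mathcal O_z^H\mathcal O_z=(|z_1|^2+\dots+|z_k|^2)I_n .
\]
It is a scaled COD if, for some $\lambda>0$, all entries of $\sqrt\lambda\,\mathcal O_z$ have the form $0,\pm z_i,\pm z_i^*$. It is a COD if this holds with $\lambda=1$. We denote by $A(R,n)$ the least $p$ for which there is a $[p,n,k]$ GCOD with $k/p\ge R$.
\end{definition}

The rate $1/2$ codes of \cite{TJC99} are scaled CODs with $\lambda=2$. A design is \emph{conjugation separated} if no row contains both a variable and the conjugate of a variable.

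Identify $\mathbb C^k$ with $\mathbb R^{2k}$ and $\mathbb C^p$ with $\mathbb R^{2p}$. Column $j$ of a GCOD is then $A_jz$ for a real $2p\times2k$ matrix $A_j$. We have $A_j^TA_j=I$, and in particular $k\le p$.

We need three known results. The first is the modular fact behind the theorem of Frankl and Wilson \cite{FW81}.

\begin{lemma}\label{lem:lucas}
Let $q$ be a power of $2$ and $0\le j\le2q-1$. Then $\binom j{q-1}$ is odd if and only if $j=q-1$ or $j=2q-1$.
\end{lemma}

Indeed, by Lucas' theorem it is odd exactly when the lowest $\log q$ binary digits of $j$ are all ones.

The second is the Jordan--Wigner form of the canonical anticommutation relations, see for example \cite{Der05}.

\begin{theorem}\label{thm:jw}
Let $c_1,\dots,c_h$ be operators on a finite-dimensional complex Hilbert space with
\[
c_lc_{l'}+c_{l'}c_l=0,\qquad c_lc_{l'}^H+c_{l'}^Hc_l=\delta_{ll'}I .
\]
Then for some $\mu$ the space has a basis $f_{\alpha,\nu}$, where $\alpha\in\mathbb F_2^h$ and $\nu\in[\mu]$, such that
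\begin{align*}
c_l^Hf_{\alpha,\nu}&=\pm f_{\alpha\oplus e_l,\nu},& c_lf_{\alpha,\nu}&=0&&\text{if }\alpha(l)=0,\\
c_lf_{\alpha,\nu}&=\pm f_{\alpha\oplus e_l,\nu},& c_l^Hf_{\alpha,\nu}&=0&&\text{if }\alpha(l)=1.
\end{align*}
\end{theorem}

The third is the edge-isoperimetric inequality for the cube \cite{Har76}. It passes to disjoint unions by summing over the components.

\begin{theorem}\label{thm:cube}
A subgraph with $N$ vertices of a disjoint union of hypercubes has at most $\frac12N\log N$ edges.
\end{theorem}

We now define the class for which the converse will be proved.

\begin{definition}\label{def:sig}
A $[p,n,k]$ GCOD is of \emph{signature type} if, for some $m$ and $s$, there are unit vectors $u_1,\dots,u_n\in\mathbb R^m$, real orthogonal $s\times s$ matrices $P_1,\dots,P_n$, and a real $s\times2k$ matrix $J$ with $J^TJ=I$, such that
\begin{align}
P_i^TP_j+P_j^TP_i&=0&&\text{whenever $i\ne j$ and $u_i^Tu_j\ne0$},\label{eq:sig1}\\
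A_i^TA_j&=(u_i^Tu_j)\,J^TP_i^TP_jJ&&\text{for all $i,j$}.\label{eq:sig2}
\end{align}
The vectors $u_j$ are its \emph{signatures}.
\end{definition}

Condition \eqref{eq:sig2} says that, up to an isometry, $A_j$ equals $u_j\otimes P_jJ$. There is no restriction on $m$ or $s$, and the matrix $J$ allows any variables to be deleted. Here are some examples.

\begin{itemize}
\item The rate $1/2$ codes of \cite{TJC99} have columns $\frac1{\sqrt2}(Q_jz,Q_jz^*)$, where the $Q_j$ form a real Hurwitz--Radon family. They are of signature type with $m=1$, $P_j=I_2\otimes Q_j$ and $J=I$.

\item Let $\varepsilon_j$ be exterior multiplication by the $j$th basis vector on $\Lambda\mathbb C^n$. For $z\in\Lambda^w\mathbb C^n$, the columns $(\varepsilon_jz,(\varepsilon_j^Hz)^*)$ form a COD with the parameter $[\binom n{w-1}+\binom n{w+1},n,\binom nw]$ of \cite{LK11}. These include CODs of maximal rate. They are of signature type with $m=1$, $P_j=\varepsilon_j+\varepsilon_j^H$, and $J$ the inclusion of $\Lambda^w\mathbb C^n$.

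\item Time sharing places designs on the same variables in the blocks of a block diagonal matrix. If every block is of signature type with $m=1$, then the result is of signature type, and the $g$th block gets the $g$th standard basis vector as its signature. To obtain a common $s$ and $J$, tensor the $P_j$ with identity matrices, and then multiply the $P_j$ of each block on the right by a suitable orthogonal matrix.
\end{itemize}

\section{Explicit-form Constructions}

We first reduce the construction of a design to a condition on pairs of vectors. We then satisfy the condition with the Frankl--Wilson system.

\begin{definition}
An \emph{$(n,m,M)$-family} consists of pairs
\[
(\sigma_j,v_j)\in\{1,-1\}^m\times\mathbb F_2^M,\qquad j\in[n],
\]
such that for all $i\ne j$,
\begin{equation}\label{eq:adm}
\sigma_i^T\sigma_j=0\qquad\text{or}\qquad\wt(v_i\oplus v_j)\equiv2\pmod4 .
\end{equation}
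\end{definition}

\begin{theorem}\label{thm:general}
Given an $(n,m,M)$-family, take variables $z_\alpha$ for $\alpha\in\mathbb F_2^M$. Let $\mathcal S$ be the matrix with rows indexed by $(b,\alpha)\in[m]\times\mathbb F_2^M$, columns indexed by $j\in[n]$, and entries
\begin{equation}\label{eq:entry}
\mathcal S\big((b,\alpha),j\big)=\sigma_j(b)\,(-1)^{\theta(v_j,\alpha)}\,z_{\alpha\oplus v_j}.
\end{equation}
Then
\[
\mathcal O_z=\frac1{\sqrt{2m}}\begin{pmatrix}\mathcal S\\ \mathcal S^*\end{pmatrix}
\]
is a scaled COD with parameter $[2m\cdot2^M,\,n,\,2^M]$. It has no zero entries, is conjugation separated, and is of signature type.
\end{theorem}

\begin{proof}
Fix $i,j\in[n]$ and put $\beta=v_i\oplus v_j$. Summing first over $b$, and using the bilinearity of $\theta$, we find that the $(i,j)$ entry of $\mathcal O_z^H\mathcal O_z$ is
\begin{equation}\label{eq:gram}
\frac{\sigma_i^T\sigma_j}{2m}\sum_{\alpha\in\mathbb F_2^M}(-1)^{\theta(\beta,\alpha)}
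\big(z^*_{\alpha\oplus v_i}z_{\alpha\oplus v_j}+z_{\alpha\oplus v_i}z^*_{\alpha\oplus v_j}\big).
\end{equation}
If $i=j$, this equals $\sum_\alpha|z_\alpha|^2$. If $i\ne j$ and $\sigma_i^T\sigma_j=0$, it vanishes.

In the remaining case $\wt(\beta)\equiv2\pmod4$, so $\theta(\beta,\beta)=1$ by \eqref{eq:theta}. Substitute $\alpha\oplus\beta$ for $\alpha$ in \eqref{eq:gram}. This exchanges the subscripts $\alpha\oplus v_i$ and $\alpha\oplus v_j$, so the bracket is unchanged. It multiplies the sign by $(-1)^{\theta(\beta,\beta)}=-1$. The sum therefore equals its own negative and vanishes.

The assertions on the entries are clear from \eqref{eq:entry}. To check Definition~\ref{def:sig}, define signed permutation matrices $Q_j$ by
\[
(Q_jx)(\alpha)=(-1)^{\theta(v_j,\alpha)}x(\alpha\oplus v_j).
\]
If $\wt(v_i\oplus v_j)\equiv2\pmod4$, the same substitution gives $(Q_ix)^TQ_jx=0$ for all real $x$, that is, $Q_i^TQ_j+Q_j^TQ_i=0$. Column $j$ of $\mathcal O_z$ is
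\[
\frac1{\sqrt{2m}}\big(\sigma_j\otimes Q_jz,\ \sigma_j\otimes Q_jz^*\big).
\]
Hence \eqref{eq:sig1} and \eqref{eq:sig2} hold with $u_j=\sigma_j/\sqrt m$, $P_j=I_2\otimes Q_j$ and $J=I$.
\end{proof}

The rate of this design is $1/(2m)$ and its delay is essentially $2^M$. If we use only the signatures in an orthogonal basis, each with the vectors $v=e_1,\dots,e_M$, we get $n=mM$, which is of the same order as time sharing. We want $n/M$ to be exponential in $m$.

For a power of two $q$, put
\[
r_q=\binom{4q-1}{2q-1},\qquad D_q=\binom{4q-1}{q-1}.
\]

\begin{lemma}\label{lem:family}
For every power of two $q$ and every $n\ge1$, there is an $(n,4q,M)$-family with $M=\lceil n/r_q\rceil D_q$.
\end{lemma}

\begin{proof}
Let $t=\lceil n/r_q\rceil$. Since a subfamily still satisfies \eqref{eq:adm}, it is enough to construct $tr_q$ pairs. Index them by $(X,\tau)$, where $X$ is a $(2q-1)$-subset of $[4q-1]$ and $\tau\in[t]$. Index the $M=tD_q$ coordinates of $\mathbb F_2^M$ by $(S,\tau')$, where $S$ is a $(q-1)$-subset of $[4q-1]$ and $\tau'\in[t]$. For $b\in[4q]$ define
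\[
\sigma_{X,\tau}(b)=\begin{cases}-1&\text{if }b\in X,\\ \phantom{-}1&\text{otherwise},\end{cases}
\qquad
v_{X,\tau}(S,\tau')=\begin{cases}1&\text{if $S\subseteq X$ and $\tau'=\tau$},\\0&\text{otherwise}.\end{cases}
\]
Every $v_{X,\tau}$ has weight $\omega=\binom{2q-1}{q-1}$, which is odd by Lemma~\ref{lem:lucas}. Take two different indices $(X,\tau)$ and $(Y,\tau')$.

\textbf{Case 1: $\tau\ne\tau'$.} The two binary vectors have disjoint supports, so their sum has weight $2\omega\equiv2\pmod4$.

\textbf{Case 2: $\tau=\tau'$ and $|X\cap Y|=q-1$.} The sets $X$ and $Y$ differ in $2(2q-1)-2(q-1)=2q$ elements. The two sign vectors thus differ in exactly half of their $4q$ coordinates, and are orthogonal.

\textbf{Case 3: $\tau=\tau'$ and $|X\cap Y|\ne q-1$.} As $X\ne Y$, we also have $|X\cap Y|\ne2q-1$. By Lemma~\ref{lem:lucas}, $\binom{|X\cap Y|}{q-1}$ is even. This is the number of common ones of the two binary vectors, so
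\[
\wt(v_{X,\tau}\oplus v_{Y,\tau})=2\omega-2\binom{|X\cap Y|}{q-1}\equiv2\pmod4 .
\]

Thus \eqref{eq:adm} holds in every case.
\end{proof}

\begin{lemma}\label{lem:ratio}
We have $r_q/D_q>(27/16)^q$.
\end{lemma}

\begin{proof}
For integers $j\ge0$ put $K_j=2\,j!\,(3j)!/((2j)!)^2$. Then $K_0=2$, $K_q=r_q/D_q$, and
\[
\frac{K_{j+1}}{K_j}=\frac{3(3j+1)(3j+2)}{4(2j+1)^2}=\frac{27}{16}\left(1-\frac1{9(2j+1)^2}\right).
\]
Since $\sum_{j\ge0}(2j+1)^{-2}=\pi^2/8$, it follows that
\[
K_q\ge2\left(1-\frac{\pi^2}{72}\right)\left(\frac{27}{16}\right)^q>\left(\frac{27}{16}\right)^q.\qedhere
\]
\end{proof}

Denote by $\mathcal F_n^q$ the design that Theorem~\ref{thm:general} produces from the family in Lemma~\ref{lem:family}. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $q$ be a power of two and $n\ge16^q$. Then $\mathcal F_n^q$ is a conjugation separated scaled COD of signature type, with $n$ columns and no zero entries. Its rate is $1/(8q)$ and its delay satisfies
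\[
\log p\le3\left(\frac{16}{27}\right)^qn .
\]
For fixed $q$ and $n\to\infty$, we have $\frac1n\log p\to D_q/r_q<(16/27)^q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general} and Lemma~\ref{lem:family}, the rate is $1/(8q)$ and
\[
\log p=\lceil n/r_q\rceil D_q+\log(8q).
\]
Together with Lemma~\ref{lem:ratio}, this gives the limit. Since $r_q\le16^q\le n$, the first term is at most $2nD_q/r_q\le2(16/27)^qn$. For the second,
\[
\log(8q)\le8q\le9^q\le(256/27)^q\le(16/27)^qn .\qedhere
\]
\end{proof}

Table~\ref{tab} compares these designs with time sharing. They are better from $q=8$ on. As $r_8$ is about $3\cdot10^8$, the result concerns the asymptotic tradeoff and does not improve the codes for practical numbers of antennas.

\begin{table}[htbp]
\centering
\begin{tabular}{cccc}
\toprule
$q$ & rate & time sharing & $\mathcal F_n^q$\\
\midrule
4 & $1/32$ & $3.1\cdot10^{-2}$ & $7.1\cdot10^{-2}$\\
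8 & $1/64$ & $1.6\cdot10^{-2}$ & $8.7\cdot10^{-3}$\\
16 & $1/128$ & $7.8\cdot10^{-3}$ & $1.3\cdot10^{-4}$\\
32 & $1/256$ & $3.9\cdot10^{-3}$ & $3.1\cdot10^{-8}$\\
\bottomrule
\end{tabular}
\caption{The delay exponent $\lim_{n\to\infty}\frac1n\log p$.}\label{tab}
\end{table}

For real variables the lower half of $\mathcal O_z$ is not needed. By \eqref{eq:gram}, $\mathcal S/\sqrt m$ is a real orthogonal design with twice the rate and half the delay. So Theorem~\ref{thm:main} holds for real designs with rate $1/(4q)$.

\section{Structure of Signature Type Designs}

In this section we show that a signature type design of rate $R$ contains a Hurwitz--Radon family on a $2^{-O(1/R)}$ fraction of its antennas. Because variables may have been deleted, the Hurwitz--Radon theorem does not then bound the delay directly. The following lemma takes its place. Its proof is a leading term argument of the usual kind.

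\begin{lemma}\label{lem:iso}
Let $P_1,\dots,P_t$ be real orthogonal $s\times s$ matrices with $P_i^TP_j+P_j^TP_i=0$ for $i\ne j$. Let $W\subseteq\mathbb R^s$ be a subspace of dimension $a\ge1$, and let $b$ be the dimension of $U=P_1W+\dots+P_tW$. Then
\[
(t-1)a\le(a+b)\log(a+b).
\]
\end{lemma}

\begin{proof}
We may assume $t\ge2$. Multiplying the relation by $P_i$ on the left and by $P_i^T$ on the right gives $P_jP_i^T+P_iP_j^T=0$. Hence the matrices
\[
\Gamma_j=\begin{pmatrix}0&P_j^T\\P_j&0\end{pmatrix}
\]
are pairwise anticommuting Hermitian involutions on $\mathbb C^s\oplus\mathbb C^s$. Put $h=\lfloor t/2\rfloor$ and
\[
c_l=\tfrac12\big(\Gamma_{2l-1}+\sqrt{-1}\,\Gamma_{2l}\big),\qquad l\in[h].
\]
These operators satisfy the hypothesis of Theorem~\ref{thm:jw}. Let $W'$ be the complexification of $W$ in the first summand, and $U'$ that of $U$ in the second. Every $c_l$ and every $c_l^H$ maps $W'$ into $U'$.

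Take the basis $f_{\alpha,\nu}$ of Theorem~\ref{thm:jw}. Order its indices first by the integer $\sum_l\alpha(l)2^{l-1}$, and then by $\nu$. The \emph{leading index} of a nonzero vector is the largest index at which its coefficient is nonzero. Let $L_W$ and $L_U$ be the sets of leading indices of nonzero vectors in $W'$ and $U'$. By Gaussian elimination, $|L_W|=a$ and $|L_U|=b$.

We claim that
\begin{equation}\label{eq:lead}
(\alpha,\nu)\in L_W\ \Longrightarrow\ (\alpha\oplus e_l,\nu)\in L_U\quad\text{for all }l\in[h].
\end{equation}
Let $x\in W'$ have leading index $(\alpha,\nu)$. Apply $c_l^H$ to $x$ if $\alpha(l)=0$, and apply $c_l$ if $\alpha(l)=1$. The terms $f_{\alpha',\nu'}$ with $\alpha'(l)\ne\alpha(l)$ are annihilated. The other terms, including the leading one, are sent to $\pm f_{\alpha'\oplus e_l,\nu'}$. This changes all their integers by the same amount, so their order is preserved. The image is therefore a vector of $U'$ with leading index $(\alpha\oplus e_l,\nu)$, which proves \eqref{eq:lead}.

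Consider the graph on $\mathbb F_2^h\times[\mu]\times\{0,1\}$ that joins $(\alpha,\nu,0)$ to $(\alpha\oplus e_l,\nu,1)$ for every $l$. The vertices $(\alpha,\nu,\epsilon)$ with a given $\nu$ and a given parity of $\wt(\alpha)+\epsilon$ form a component, which is an $h$-dimensional cube. By \eqref{eq:lead}, the $a+b$ vertices in
\[
(L_W\times\{0\})\cup(L_U\times\{1\})
\]
span $ha$ edges. Theorem~\ref{thm:cube} gives $2ha\le(a+b)\log(a+b)$, and $2h\ge t-1$.
\end{proof}

For the rest of the section, fix a signature type design with parameter $[p,n,k]$ and rate $R=k/p>0$. Put $W=J\mathbb R^{2k}$. By \eqref{eq:sig2}, for any $T\subseteq[n]$, the columns of the matrices $A_j$, $j\in T$, have the same Gram matrix as the columns of the matrices $u_j\otimes P_jJ$, $j\in T$. Therefore
\begin{equation}\label{eq:dim}
\dim\sum_{j\in T}u_j\otimes P_jW=\dim\sum_{j\in T}A_j\mathbb R^{2k}\le2p .
\end{equation}

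\begin{lemma}\label{lem:orthant}
There is a set $T\subseteq[n]$ with $|T|\ge2^{1-1/R}n$ such that $u_i^Tu_j\ne0$ for all $i,j\in T$, and $\dim\sum_{j\in T}P_jW\le2p$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the span of the signatures. For $d$ linearly independent signatures, the sum of the spaces $u_j\otimes P_jW$ is direct. So \eqref{eq:dim} gives $2kd\le2p$, that is, $d\le1/R$.

Choose an orthonormal basis $g_1,\dots,g_d$ of this span in which no signature has a zero coordinate. A generic basis will do. Up to an overall sign, there are $2^{d-1}$ possible sign patterns of the coordinates. Let $T$ be the set of $j$ for which $u_j$ has the most frequent one. Then $|T|\ge2^{1-d}n\ge2^{1-1/R}n$. For $i,j\in T$, the $d$ terms of $u_i^Tu_j$ are nonzero and all have the same sign, so $u_i^Tu_j\ne0$.

Finally, $g_1^T\otimes I$ maps $u_j\otimes P_jW$ onto $P_jW$, because $g_1^Tu_j\ne0$. The last assertion now follows from \eqref{eq:dim}.
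\end{proof}

\begin{theorem}\label{thm:lower}
Every signature type design with $n$ columns, rate $R$ and delay $p$ satisfies
\[
\log(4p)\ge R\,2^{-1/R}\,n-\frac12 .
\]
\end{theorem}

\begin{proof}
Take $T$ from Lemma~\ref{lem:orthant}. By \eqref{eq:sig1}, Lemma~\ref{lem:iso} applies to the matrices $P_j$, $j\in T$, with $a=2k\le2p$ and $b\le2p$. It gives $2k(|T|-1)\le4p\log(4p)$. Hence
\[
\log(4p)\ge\frac R2\big(2^{1-1/R}n-1\big),
\]
and $R\le1$.
\end{proof}

The next theorem shows that, in this class, the exponential gain requires signatures that are neither parallel nor orthogonal, and also requires a scale factor.

\begin{theorem}\label{thm:classical}
Suppose that a signature type design is a COD, or that any two of its signatures are parallel or orthogonal. Then
\[
\log(4p)\ge\frac{Rn-1}2 .
\]
\end{theorem}

\begin{proof}
We first show that $A_i^TA_j=0$ whenever $u_i\ne\pm u_j$. Under the second hypothesis this is immediate from \eqref{eq:sig2}. For a COD, $A_i^TA_j$ is an integer matrix. By \eqref{eq:sig2} its entries have absolute value at most $|u_i^Tu_j|<1$, so they vanish.

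Divide $[n]$ into classes $T_1,\dots,T_G$ of parallel signatures. The spaces $\sum_{j\in T_g}A_j\mathbb R^{2k}$ are mutually orthogonal. By \eqref{eq:dim}, their dimensions are $b_g=\dim\sum_{j\in T_g}P_jW$. Thus $\sum_gb_g\le2p$. Also $b_g\ge2k$, so $G\le1/R$. Lemma~\ref{lem:iso} applies to each class and gives
\[
2k(|T_g|-1)\le2b_g\log(4p).
\]
Summing over $g$ yields $2k(n-1/R)\le4p\log(4p)$, as required.
\end{proof}

\section{Conclusion}

Choosing $q$ in Theorem~\ref{thm:main} gives a bound for the least delay at every rate up to $1/8$.

\begin{theorem}\label{thm:A}
For all $n\ge16$ and $0<R\le1/8$,
\[
\log A(R,n)\le3\max\big\{2^{-0.047/R}\,n,\ n^{0.906}\big\}.
\]
In particular,
\[
A\Big(\frac1{2\log n},\,n\Big)\le2^{3n^{0.906}}.
\]
If $n=16^q$ with $q$ a power of two, then $0.906$ may be replaced by $0.812$ in the last bound. All these bounds are met by designs $\mathcal F_n^q$.
\end{theorem}

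\begin{proof}
Let $q$ be the largest power of two with
\[
q\le\min\Big\{\frac1{8R},\ \frac{\log n}4\Big\}.
\]
It exists because both numbers are at least $1$. Then $n\ge16^q$, and $\mathcal F_n^q$ has rate at least $R$. By maximality, $q>\min\{1/(16R),(\log n)/8\}$. As $\log(27/16)>0.754$, we get
\[
(16/27)^q\le\max\{2^{-0.047/R},\ n^{-0.094}\},
\]
and Theorem~\ref{thm:main} gives the first bound. For $R=1/(2\log n)$ the two terms of the maximum are equal. If $n=16^q$, then $\mathcal F_n^q$ has rate exactly $1/(2\log n)$, and $(16/27)^q\le n^{-0.188}$.
\end{proof}

Let $A_{\rm sig}(R,n)$ be the least delay of a signature type design with $n$ columns and rate at least $R$. For this class the upper and lower bounds have the same form.

\begin{corollary}
For fixed $0<R\le1/8$,
\[
R\,2^{-1/R}\le\liminf_{n\to\infty}\frac{\log A_{\rm sig}(R,n)}n
\le\limsup_{n\to\infty}\frac{\log A_{\rm sig}(R,n)}n\le2^{-0.047/R}.
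\]
Moreover, signature type designs of rate at least $1/(2\log n)$ can have $\log p\le3n^{0.906}$, whereas those with $R\log n\to\infty$ have $\log p\ge n^{1-o(1)}$.
\end{corollary}

\begin{proof}
Both lower bounds follow from Theorem~\ref{thm:lower}, since $R\,2^{-1/R}$ is increasing in $R$, and equals $n^{-o(1)}$ when $1/R=o(\log n)$. For the upper bound on the limit, apply Theorem~\ref{thm:main} with the power of two $q$ satisfying $1/(16R)<q\le1/(8R)$. The remaining bound is Theorem~\ref{thm:A}.
\end{proof}

Thus no lower bound of the form $\log p\ge cR^Cn$, with positive constants $c$ and $C$, holds for orthogonal space-time block codes. We leave open whether a bound $\log p\ge2^{-O(1/R)}n$ holds for all GCODs. If it does, the form of the tradeoff in Theorem~\ref{thm:main} is optimal without restriction. By Theorem~\ref{thm:lower}, a design of fixed positive rate and delay $2^{o(n)}$, if one exists, cannot be of signature type.

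\end{document}
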